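# Families of Drinfeld modular forms by approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the ring of functions on a curve over $\mathbb F_q$ with poles only at one point, and let $\mathfrak p$ be a prime of $A$. We give short proofs of the three theorems of Nicole and Rosso on Drinfeld modular forms of rank $r$. First, we obtain Hida families, with control in every weight $k\ge 2r-1$. Second, we construct the spectral and Hecke varieties in finite slope. Third, we prove classicality in slope $<k-r+1$. The first and third results follow from one estimate, which rests on truncating a Laurent series.

## 1. Introduction

Hida and Coleman showed that elliptic eigenforms of finite slope move in $p$-adic families whose members of small slope are classical. Nicole and Rosso [NR] carried this theory over to Drinfeld modular forms of arbitrary rank. This article gives a simpler proof of their results, in the same generality.

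Let $F$ be a global function field of characteristic $p$ with constant field $\mathbb F_q$, and let $A$ be its ring of functions regular away from a fixed place. Fix a prime $\mathfrak p$ of degree $d$, not necessarily principal, and an element $\pi\in A$ of valuation one at $\mathfrak p$. Put $Q=q^d$. Let $\mathcal O$ be a finite unramified extension of $A_{\mathfrak p}$, with fraction field $K$. Fix a proper ideal $\mathfrak n$ prime to $\mathfrak p$ and a rank $r\ge2$. (In rank one the modular variety has dimension zero and $\mathrm U_\pi$ is the identity.)

Let $\mathcal M_k$ be the module of forms of weight $k$ and level $\mathfrak n$ over $\mathcal O$, and let $\mathcal M_k^{\rm ord}$ be its largest direct summand on which $\mathrm T_\pi$ is invertible. Put $\Lambda=\mathcal O[[A_{\mathfrak p}^\times]]$ and $\Lambda_\infty=\mathcal O[[1+\pi A_{\mathfrak p}]]$. The main result is vertical control.

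**Theorem** (Thm. 3.7). *The space $\mathcal V$ of $\mathfrak p$-adic forms has an ordinary projector. The resulting module $\mathcal M$ of Hida families is finitely generated over $\Lambda$ and free over $\Lambda_\infty$. For $k\ge2r-1$ there is a Hecke equivariant isomorphism*
$$\mathcal M\otimes_{\Lambda,k}\mathcal O\cong\mathcal M_k^{\rm ord}.$$

The range in [NR] is $k\ge r(q^d+1)$. In finite slope, the weights vary in the adic space $\underline{\mathbb Z_p}$.

**Theorem** (Thm. 4.2). *There is a spectral variety $\mathcal Z$, flat, locally quasi-finite and partially proper over $\underline{\mathbb Z_p}$, which parametrizes the inverse eigenvalues of $\mathrm U_\pi$ on overconvergent forms. There is a Hecke variety $\mathcal C\to\mathcal Z$ which parametrizes their systems of Hecke eigenvalues of finite slope.*

**Theorem** (Thm. 5.1). *An overconvergent $\mathrm U_\pi$-eigenform of weight $k$ and slope $<k-r+1$ is a classical form of level $K(\mathfrak n)\cap K_0(\mathfrak p)$.*

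To our knowledge, [NR] contains the only earlier proofs in arbitrary rank. There, control follows Hida [Hi] and requires a study of the Hasse invariant and of $\mathrm T_\pi$ along the non-ordinary locus. Classicality is proved separately, by analytic continuation, decomposition of the correspondence along the height strata, and gluing, as in [Kas, BPS]. In rank two, Hattori [Ha] constructs continuous families from the Steinberg module, and [BCR] proves control for $k\ge3$ on the smooth compactified curve.

Our starting point is an explicit form $E$ of weight $Q-1$, the inverse product of the nonzero points of the level subgroup. It cuts out an affinoid $Y(1)$ which is stable under $\mathrm U_\pi$ and which already meets the ordinary étale locus. We show that for any form $g$ on $Y(1)$,
$$\operatorname{dist}\big(\mathrm U_\pi^ng,\ \text{classical forms}\big)=O\big(|\pi|^{n(k-r+1)}\big).$$
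Such $g$ are dense among both the $\mathfrak p$-adic and the overconvergent forms of weight $k$. This one estimate therefore yields the projector, finiteness, control and classicality. We need no Dieudonné theory, degree theory of finite group schemes, higher canonical subgroups, analytic continuation, gluing lemma or cohomological vanishing.

Several ideas are borrowed. The splitting of $\mathrm U_\pi$ into good and bad terms is Kassaei's [Kas]; we use it only on the ordinary locus. Bounding slopes on the quotient by classical forms is the viewpoint of Boxer–Pilloni [BP] and Howe [Ho]. The passage to $\Lambda$ is Hida's [Hi], and the use of powers of $E$ is Coleman's Eisenstein device [Co]. The continuous weight space and its treatment by Weierstrass preparation come from [NR].

Two questions remain.

- *Low weights.* What is the best bound for control when $r\ge3$?
- *Higher cohomology.* Does the approximation argument extend to higher degree, so as to generalize [BCR]?

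## 2. The Drinfeld variety and its forms

Let $\mathbf C$ be a completed algebraic closure of $K$, with ring of integers $\mathcal O_{\mathbf C}$, maximal ideal $\mathfrak m$ and valuation normalized by $\operatorname{val}(\pi)=1$. We use the basic theory of affinoids [BGR] freely.

### 2.1. Recollections

We take two results as known.

**(D)** [Dr, §§4–5]. In every rank $r\ge1$, the moduli scheme $M$ of Drinfeld modules $\varphi$ with level $\mathfrak n$ structure $\alpha$ is smooth over $\mathcal O$ of relative dimension $r-1$. The ordinary modules, those of height one, are dense in its special fibre.

**(P)** [Pi, Thm. 4.2, Prop. 4.11, §5]. In level $\mathfrak n$ or deeper, the modular variety over $K$ has a normal projective compactification carrying a generalized Drinfeld module. The dual $\omega$ of its Lie algebra is ample. The Hecke maps extend to finite morphisms. The universal isogenies extend too, and identify the sheaves $\omega$.

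Lines and hyperplanes in $\varphi[\mathfrak p]$ are taken over $A/\mathfrak p$. Let $X$, $Y$, $Z$ be the compactified varieties whose interior points classify, respectively,

- pairs $x=(\varphi,\alpha)$;
- pairs $(x,H)$, with $H\subset\varphi[\mathfrak p]$ a line;
- triples $(x,H,L)$, with $H\oplus L=\varphi[\mathfrak p]$.

Thus $Y$ has level $K(\mathfrak n)\cap K_0(\mathfrak p)$.

A $\mathbf C$-point $x$ will always come with a linear coordinate $z$, so that $\varphi_a(z)=\sum_i\varphi_{a,i}z^{q^i}$. A form $f$ of weight $k$ then has a value $f(x)$, which is multiplied by $c^{-k}$ when $z$ is replaced by $cz$. The *coefficient forms* are the $\varphi_{a,i}$, for $i\ge1$ and $a$ in a fixed finite set of generators of $A$. They have no common zero. Put
$$\|x\|=\max|\varphi_{a,i}(x)|^{1/(q^i-1)},\qquad |f|(x)=|f(x)|/\|x\|^k.$$
The second number does not depend on the coordinate. We call $x$ *normalized* if $\|x\|=1$. This means that $\varphi$ is integral and reduces to a Drinfeld module of positive rank.

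Write $S_k(\Omega)=H^0(\Omega,\omega^k)$. For affinoid $\Omega$ this is a Banach space under $|f|_\Omega=\sup_\Omega|f|$. Interior points are dense in $\Omega(\mathbf C)$, and all inequalities below define closed sets, so we check them only at interior points.

For a finite $A$-submodule $L$ of $(\mathbf C,\varphi)$, let $x/L$ be the target of the isogeny
$$e_L(z)=z\prod_{\mu\in L\setminus0}(1-z/\mu).$$
Writing $\mathrm U=\mathrm U_\pi$ and $\mathrm T=\mathrm T_\pi$, we have
$$\mathrm Uf(x,H)=\pi^{1-r}\sum_{L\not\supset H}f(x/L,\varphi[\mathfrak p]/L),\qquad \mathrm Tf(x)=\pi^{1-r}\sum_{L}f(x/L,\varphi[\mathfrak p]/L),$$
where $L$ runs over hyperplanes. We view $\mathrm T$ as a map $S_k(Y)\to S_k(X)$; on $S_k(X)$ it is the usual operator. The operators $\mathrm T_g$ away from $\mathfrak{np}$ are the sums of $f(x/L)$ over all $L$ of a given isomorphism type prime to $\mathfrak{np}$. They commute with each other and with $\mathrm U$.

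These operators extend over the boundary, because the trace along a finite surjection onto a normal variety preserves regularity. Thus $\mathrm U=\pi^{1-r}\operatorname{Tr}_{p_1}p_2^*$ for the two maps $p_1,p_2:Z\to Y$. For the same reason, if $p_2$ sends an open and closed part of $p_1^{-1}(\Omega)$ into $\Omega'$, the corresponding part of the sum is a bounded operator $S_k(\Omega')\to S_k(\Omega)$.

### 2.2. The variety modulo $\mathfrak p$

The integral Satake compactification [NR, HY] can be obtained as follows. The weight one forms $1/\alpha(i)$, $i\ne0$, are integral over the $\mathcal O$-algebra of coefficient forms. So they extend to $X$ with norm $\le1$. At each point one of them has norm $1$, since the $\mathfrak n$-torsion of the reduction is nonzero and lifts by Hensel's lemma. They define a finite map $X\to\mathbb P^N_K$. Let $\overline M$ be the normalization of $\mathbb P^N_{\mathcal O}$ in $X$, with $\omega=\mathcal O(1)$.

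By normality, $\mathcal M_k=H^0(\overline M,\omega^k)$ is the unit ball of $S_k(X)$. Hence $\varphi$ extends to $\overline M$, and $M$ is the open set where it has rank $r$.

Let $\overline M_1$ be the special fibre and $\partial$ its boundary. The form $h=\varphi_{\pi,d}\in\mathcal M_{Q-1}$ lifts the Hasse invariant. Its non-vanishing locus in $\overline M_1$ is the ordinary locus, which is affine.

**Lemma 2.1.** *The scheme $\overline M_1$ is reduced, and its ordinary interior points are dense. For some $a\ge1$ there are forms $y_1=h^a,y_2,\dots,y_{r-1}\in\mathcal M_{a(Q-1)}$ with no common zero on $\partial$.*

*Proof.* As $\omega$ is ample, the coefficient forms map $\overline M_1$ finitely to a weighted projective space. The image of $\partial$ lies in the images of the special fibres of the moduli schemes of ranks $<r$. By (D),
$$\dim\partial\le r-2,\qquad\dim(\partial\cap\{h=0\})\le r-3.$$
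Homogeneous prime avoidance now gives $y_2,\dots,y_{r-1}$, and taking powers makes the weights equal.

Since $\overline M_1$ has pure dimension $r-1$, its generic points are interior, hence smooth and ordinary. It has no embedded points because $\overline M$ is normal. ∎

Let $\mathfrak X$ be the ordinary open part of the $\pi$-adic completion of $\overline M$, and put $V_k=H^0(\mathfrak X,\omega^k)$. For rational $v\in[0,1]$ put $X(v)=\{|h|\ge|\pi|^v\}$. The lemma shows that $V_k$ is the unit ball of $S_k(X(0))$, and that
$$\mathcal M_k/\pi\hookrightarrow V_k/\pi,\qquad \mathcal M_k=S_k(X)\cap V_k.\tag{2.1}$$

### 2.3. Isogenies and the canonical subgroup

For a normalized interior point $x$, put $C=\varphi[\mathfrak p]\cap\mathfrak m$. If $a\notin\mathfrak p$, then $\varphi_a$ is an isometry of $\mathfrak m$. So the torsion in $\mathfrak m$ is $\mathfrak p$-primary, $C$ is the set of roots of $\varphi_\pi$ in $\mathfrak m$, and the nonzero points of a line in $C$ all have the same absolute value. By Weierstrass preparation, $\dim C$ is the height of the reduction and
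$$\prod_{\lambda\in C\setminus0}|\lambda|=|\pi|.\tag{2.2}$$

**Lemma 2.2.** *Let $x$ be normalized, and let $c_L$ be the product of the nonzero elements of $L\cap\mathfrak m$. Then $c_Le_L$ is an integral isogeny, with nonzero reduction, onto a normalized point. In particular $\|x/L\|=|c_L|$. The inverse image of $\mathfrak m$ under $c_Le_L$ is $L+\mathfrak m$.*

*Proof.* The polynomial $P=c_Le_L$ has Gauss norm one and no constant term. Composition on the right with $P$ therefore preserves Gauss norms. The relation $\varphi'_a\circ P=P\circ\varphi_a$ shows that the target $\varphi'$ is integral, and that $\varphi'_a$ and $\varphi_a$ have reductions of equal degree. Finally, $P(\mathfrak m)=\mathfrak m$ by the Newton polygon of $P-b$ for $b\in\mathfrak m$. ∎

Define a form of weight $Q-1$ by
$$E(x,H)=\pi\prod_{\lambda\in H\setminus0}\lambda^{-1}.$$
It extends to $Y$, because each $1/\lambda$ is integral over the $K$-algebra of coefficient forms. At a normalized point, (2.2) gives $|E|\le1$ and
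$$|E|\ge|\pi|\iff H\subset\mathcal O_{\mathbf C},\qquad |E|>|\pi|\iff H\subset C,\qquad |E|=1\iff H=C.\tag{2.3}$$
Put
$$Y(v)=\{|E|\ge|\pi|^v\},\qquad D=\{|h|=1,\ |E|\le|\pi|\},\qquad D'=D\cap Y(1).$$
The ordinary locus of $Y$ is the disjoint union of $Y(0)$, where $H=C$, and the étale part $D$, where $H\ne C$.

**Lemma 2.3.** *Each $Y(v)$ is affinoid. For $v'<v$, the restriction $S_k(Y(v))\to S_k(Y(v'))$ is compact and has dense image.*

*Proof.* Let $g_j$ be the coefficient forms, of weights $k_j$. Since $\omega$ is ample and the $g_j$ have no common zero, the functions $z_j=g_j^{Q-1}/E^{k_j}$ define a finite map from $\{E\ne0\}$ to an affine space. The set $Y(v)$ is the inverse image of the polydisc $|z_j|\le|\pi|^{-vk_j}$. So $S_k(Y(v))$ is a fixed finite $K[z_j]$-module tensored with the functions on this polydisc. The assertions follow from the corresponding ones for concentric polydiscs. ∎

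The next lemma is Katz's Newton polygon argument [Kat]. It identifies forms on the $Y(v)$ with the usual overconvergent forms.

**Lemma 2.4.** *For $v<1/2$, forgetting $H$ gives $Y(v)\cong X(v)$. At a point of $Y(v)$, the elements of $H$ are strictly smaller than the other roots of $\varphi_\pi$.*

*Proof.* Let $x$ be normalized. Suppose $(x,H)\in Y(v)$. The valuations of the nonzero points of $H$ add up to at least $1-v$. By (2.2), those of any other line in $C$ add up to at most $v$. This proves the second assertion, and shows that $|E|\le|\pi|^{1-v}$ for every other line. It also shows that $E$ is the dominant term when $h$ is expanded from $\varphi_\pi(z)=\pi z\prod(1-z/\lambda)$. So $|h|=|E|$ and $x\in X(v)$.

Conversely, let $x\in X(v)$. The forms $\varphi_{\pi,i}$ with $i<d$ vanish on the reduced scheme $\overline M_1$, so they are divisible by $\pi$. As $\operatorname{val}(h)<1/2$, the first side of the Newton polygon of $\varphi_\pi$ joins $(1,1)$ to $(Q,\operatorname{val}(h))$. The $Q$ smallest roots therefore form a line $H$, with $|E|=|h|$.

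Thus $Y(v)$ is open and closed in the inverse image of $X(v)$. It is finite of degree one over the normal space $X(v)$, hence isomorphic to it. ∎

### 2.4. An approximation lemma

The affinoids $Y(1)$ and $D$ need not cover $Y$, but they suffice to recognize classical forms.

**Lemma 2.5.** *For each $k$ there is a constant $c$ with the following property. Given $g\in S_k(Y(1))$ and $w\in S_k(D)$, there is $s\in S_k(Y)$ such that*
$$\max\big(|s-g|_{Y(1)},\,|s-w|_D\big)\le c\,|g-w|_{D'}.$$

*Proof.* Add $y_0=(E/\pi)^a$ to the forms of Lemma 2.1. If $|y_i|<1$ for all $i\ge1$, the point has good reduction. Its torsion points are then integral, so $|y_0|\ge1$. Hence $\max_i|y_i|=\max(1,|y_0|)$ everywhere. We obtain a finite map
$$y=(y_0:\dots:y_{r-1}):Y\to\mathbb P^{r-1},$$
under which $Y(1)$ and $D$ are the inverse images of the standard polydiscs $B_i=\{|y_i|=\max_j|y_j|\}$ for $i=0$ and $i=1$.

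Since $Y$ is normal of pure dimension $r-1$, the sheaf $\mathcal F=y_*\omega^k$ is reflexive. Dualizing a presentation of its dual gives an exact sequence
$$0\to\mathcal F\to\mathcal L\xrightarrow{\ \delta\ }\mathcal L',$$
where $\mathcal L$ and $\mathcal L'$ are finite sums of sheaves $\mathcal O(m)$.

Sections of $\mathcal L$ over $B_0$, $B_1$ or $B_0\cap B_1$ are vectors of homogeneous Laurent series, normed by their largest coefficient. On $B_i$, only $y_i$ can have a negative exponent. Submodules of finite modules over affinoid algebras are closed, so these norms induce on sections of $\mathcal F$ norms equivalent to ours. We use them for the rest of the proof.

Put $\varepsilon=|g-w|$, and let $s'\in H^0(\mathcal L)$ be the polynomial part of $g$. The terms of $g-s'$ have a negative exponent of $y_0$, so they do not occur in $w$. Therefore $|s'-g|\le\varepsilon$, and then $|s'-w|\le\varepsilon$. Moreover $\delta s'=\delta(s'-g)$ has norm $O(\varepsilon)$. As $H^0(\mathcal L)$ is finite dimensional, $s'$ is within $O(\varepsilon)$ of an element $s$ of $\ker H^0(\delta)=S_k(Y)$. ∎

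## 3. Hida theory

We first let $\mathrm U$ act on the Igusa tower and prove the estimate announced in the introduction. Modulo $\pi$, it implies that the iterates of any $\mathfrak p$-adic form of weight $k\ge2r-1$ are eventually classical of level $\mathfrak n$. The control theorem follows by Nakayama's lemma.

### 3.1. The Igusa tower

Let $\mathrm{CH}$ be the Lubin–Tate formal $A_{\mathfrak p}$-module on which $\pi$ acts by $\pi z+z^Q$. Over a $\pi$-adic base, the isomorphisms from $\mathrm{CH}$ to a formal $A_{\mathfrak p}$-module of dimension one and height one form a pro-finite étale $A_{\mathfrak p}^\times$-torsor ([LT], [Dr, §§1, 4]). For the formal completion of $\varphi$ over $\mathfrak X$, this torsor is the Igusa tower. Equivalently, it trivializes the Cartier–Taguchi dual of the connected $\mathfrak p^\infty$-torsion.

Let $V$ be its $\pi$-adically complete ring of functions, and put $\mathcal V=V\otimes_{\mathcal O}K/\mathcal O$. This is a discrete $\Lambda$-module. A point $(x,\gamma)$ of the tower trivializes $\omega$ by the derivative of $\gamma$. By Galois descent, the part of $V/\pi^m$ on which $A_{\mathfrak p}^\times$ acts through $z\mapsto z^k$ is $V_k/\pi^m$.

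### 3.2. The operator $\mathrm U_\pi$

**Lemma 3.1.** *Let $x$ be normalized, let $L$ be a hyperplane, and put $x'=(x/L,\varphi[\mathfrak p]/L)$.*

1. *If $L$ has a complement contained in $\mathcal O_{\mathbf C}$, then $x'\in Y(1)$.*
2. *If $x$ is ordinary and $C\not\subset L$, then $x'\in Y(0)$ and $\|x'\|=1$.*
3. *If $x$ is ordinary and $C\subset L$, then $x'\in D$ and $\|x'\|=|\pi|$.*

*Proof.* We use Lemma 2.2 and (2.3). The isogeny $c_Le_L$ preserves $\mathcal O_{\mathbf C}$, which gives (1). It reduces to an isogeny, so it preserves ordinarity. It sends $\varphi[\mathfrak p]$ into $\mathfrak m$ exactly when $L+C=\varphi[\mathfrak p]$. Finally, $|c_L|=1$ in case (2), and $|c_L|=|\pi|$ in case (3) by (2.2). ∎

In particular $\mathrm U$ acts on $S_k(Y(1))$ and on $S_k(Y(0))=V_k[1/\pi]$. Let $B$ be the ring of functions of norm $\le1$ on $p_1^{-1}(Y(0))$.

**Lemma 3.2.** *We have $\operatorname{Tr}_{p_1}(B)\subset\pi^{r-1}V_0$.*

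*Proof.* By Lemma 2.1 it suffices to work over the smooth open part $\mathfrak X'\subset\mathfrak X$ where the rank is $r$. There $C$ is cut out by the Weierstrass factor of $\varphi_\pi$, which is $z^Q$ modulo $\pi$. So $\Phi:x\mapsto x/C$ is an endomorphism of $\mathfrak X'$ lifting the relative Frobenius. It is finite flat of degree $Q^{r-1}$.

On generic fibres, send $x$ to the point $x/C$, equipped with its canonical line and the complement $\varphi[\mathfrak p]/C$. The composite of this map with $p_1$ is $\Phi$. Its composite with $p_2$ is $x\mapsto x/\varphi[\mathfrak p]$, which is an automorphism because some power of $\mathfrak p$ has a generator congruent to $1$ modulo $\mathfrak n$. The map is therefore a closed immersion. Since $p_1$ also has degree $Q^{r-1}$, it identifies $p_1$ with $\Phi$.

A finite flat map $\Phi$ between smooth schemes over a noetherian base has a linear trace on differential forms of top degree, satisfying $\operatorname{tr}(f\,\Phi^*\eta)=\operatorname{Tr}(f)\eta$ [Ku, §16]. Here $d\Phi\equiv0\pmod\pi$, so $\Phi^*\eta\equiv0\pmod{\pi^{r-1}}$. Apply the formula over $\mathcal O/\pi^{r-1}$ to a local generator $\eta$. ∎

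Over $B$, the isogeny $e_L$ is integral with derivative one. It identifies the two pullbacks of the formal module, hence those of the Igusa tower. So $p_2^*$ extends to a map $V\to B\,\widehat\otimes_{p_1,V_0}V$. Composing with $\pi^{1-r}\operatorname{Tr}_{p_1}\otimes1$ defines $\mathrm U$ on $V$:
$$\mathrm Uf(x,\gamma)=\pi^{1-r}\sum_{L\not\supset C}f(x/L,e_L\circ\gamma).$$
The same construction, without the power of $\pi$, defines $\mathrm T_g$. These operators commute with each other and with $\Lambda$, and induce the earlier ones on $V_k$. In particular $\mathrm UV_k\subset V_k$.

We come to the main estimate.

**Proposition 3.3.** *Let $g\in S_k(Y(1))$. There are classical forms $s_n\in S_k(Y)$ such that*
$$|\mathrm U^ng-s_n|_{Y(1)}=O\big(|\pi|^{n(k-r+1)}\big).$$
*If $k\ge r$ and $|g|_{Y(0)}\le1$, then moreover $|s_n|_D\le|\pi|^{1-r}$ for large $n$.*

*Proof.* By Lemma 3.1, $p_1^{-1}(D)$ is the disjoint union of two affinoids, which $p_2$ sends to $Y(0)$ and to $D$. So over $D$ we have $\mathrm U=\mathrm U^{\rm good}+\mathrm U^{\rm bad}$, where
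$$\mathrm U^{\rm good}:S_k(Y(0))\to S_k(D),\qquad \mathrm U^{\rm bad}:S_k(D)\to S_k(D)$$
have norms at most $|\pi|^{1-r}$ and $|\pi|^{k-r+1}$ respectively. By part (1) of that lemma, $\mathrm U^{\rm bad}$ also acts on $S_k(D')$, with the same bound.

Define $w_n\in S_k(D)$ by
$$w_0=0,\qquad w_{n+1}=\mathrm U^{\rm good}(\mathrm U^ng)+\mathrm U^{\rm bad}w_n.$$
On $D'$ we have $\mathrm U^{n+1}g-w_{n+1}=\mathrm U^{\rm bad}(\mathrm U^ng-w_n)$. Hence
$$|\mathrm U^ng-w_n|_{D'}\le|\pi|^{n(k-r+1)}|g|_{D'},$$
and Lemma 2.5 provides $s_n$.

Under the extra hypotheses, $|\mathrm U^ng|_{Y(0)}\le1$ for all $n$. Induction gives $|w_n|_D\le|\pi|^{1-r}$, while $|s_n-w_n|_D\to0$. ∎

### 3.3. Vertical control

**Proposition 3.4.** *Let $k\ge2r-1$. Then $\mathrm T$ preserves $\mathcal M_k$ and agrees on it with $\mathrm U$ modulo $\pi V_k$. For each $f\in V_k$ we have $\mathrm U^nf\in\mathcal M_k+\pi V_k$ for all large $n$.*

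*Proof.* For $s\in S_k(Y)$, the difference $\mathrm Ts-\mathrm Us$ on $Y(0)$ is the sum over the hyperplanes containing $C$. By Lemma 3.1(3),
$$|\mathrm Ts-\mathrm Us|_{Y(0)}\le|\pi|^{k-r+1}|s|_D.\tag{3.1}$$
Together with (2.1), this proves the first assertion.

By Lemma 2.3, choose $g\in S_k(Y(1))$ congruent to $f$ modulo $\pi V_k$, and take $s_n$ as in Proposition 3.3. For large $n$ and $s=s_n$, the right side of (3.1) is at most $|\pi|^{k-2r+2}\le|\pi|$. Hence
$$\mathrm U^{n+1}f\equiv\mathrm Us_n\equiv\mathrm Ts_n\pmod{\pi V_k},$$
and $\mathrm Ts_n\in S_k(X)\cap V_k=\mathcal M_k$. ∎

Decompose $\mathcal V=\bigoplus_\chi\mathcal V_\chi$ under $\mathbb F_Q^\times$, with $\chi\in\mathbb Z/(Q-1)$. Let $J$ be the maximal ideal of $\Lambda_\infty$, and let $P_k\subset\Lambda_\infty$ be the kernel of the weight $k$ map to $\mathcal O$. For $k\equiv\chi$, §3.1 gives
$$\mathcal V_\chi[P_k]=V_k\otimes K/\mathcal O,\qquad \mathcal V_\chi[J]=V_k/\pi.\tag{3.2}$$

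**Lemma 3.5.** *The operators $\mathrm U^{n!}$ converge pointwise on $\mathcal V$ and on $V$ to a projector $e$.*

*Proof.* We claim that each $f\in\mathcal V$ is killed by a monic polynomial in $\mathrm U$. For $f\in\mathcal V[J]$ this follows from (3.2) and Proposition 3.4, since $\mathcal M_k/\pi$ is finite.

In general, $\Lambda_\infty f$ is finite, so it is killed by some $J^j$. By induction on $j$, one monic polynomial $P(\mathrm U)$ kills the finite set $Jf$. Then $P(\mathrm U)f\in\mathcal V[J]$, and the claim follows.

Thus $\mathcal O[\mathrm U]f$ is finite, and on it $\mathrm U^{n!}$ is eventually a fixed idempotent. Finally, $V=\varprojlim V/\pi^m$ and $V/\pi^m\cong\mathcal V[\pi^m]$. ∎

Recall that $\mathcal M_k^{\rm ord}=(\lim\mathrm T^{n!})\mathcal M_k$. The operator $\mathrm U$ acts on it through the following identification.

**Proposition 3.6.** *For $k\ge2r-1$, the map $e:\mathcal M_k^{\rm ord}\to eV_k$ is an isomorphism. It commutes with the $\mathrm T_g$ and carries $\mathrm T$ to $\mathrm U$.*

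*Proof.* By Proposition 3.4 and (2.1), its reduction modulo $\pi$ is the inclusion $e(\mathcal M_k/\pi)\subset e(V_k/\pi)$, and this inclusion is an equality. Both modules are complete and torsion free, so the map is an isomorphism. It clearly commutes with the $\mathrm T_g$.

It remains to show that $\mathrm U(\mathrm Tf-\mathrm Uf)=0$ for $f\in\mathcal M_k$, since this gives $e\mathrm Tf=\mathrm Uef$. Up to a power of $\pi$, the value of this form at $(x,H)$ is $\sum f(x/N)$. The sum runs over pairs $(L,N)$ in which $L$ is a hyperplane not containing $H$, and $N\supset\varphi[\mathfrak p]$ is a submodule of length $2r-2$ with $\mathfrak pN\subset L$. The subspace $\mathfrak pN$ has codimension two in $\varphi[\mathfrak p]$. So each $N$ that occurs does so for exactly $Q$ hyperplanes $L$, and $Q=0$ in $K$. ∎

Put $\mathcal V^{{\rm ord},*}=\operatorname{Hom}_{\mathcal O}(e\mathcal V,K/\mathcal O)$ and $\mathcal M=\operatorname{Hom}_\Lambda(\mathcal V^{{\rm ord},*},\Lambda)$.

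**Theorem 3.7.** *The modules $\mathcal V^{{\rm ord},*}$ and $\mathcal M$ are finitely generated over $\Lambda$ and free over $\Lambda_\infty$. For $k\ge2r-1$ there is an isomorphism*
$$\mathcal M\otimes_{\Lambda,k}\mathcal O\cong\mathcal M_k^{\rm ord},$$
*equivariant for the $\mathrm T_g$ and $\mathrm U_\pi$.*

*Proof.* Since $\Lambda=\prod_\chi\Lambda_\infty$, we may fix $\chi$ and consider the dual $W$ of $e\mathcal V_\chi$. Let $k$ range over the integers $\ge2r-1$ in the class $\chi$. By (3.2) and Proposition 3.6, each $eV_k$ is free of the same finite rank $n=\dim e\mathcal V_\chi[J]$.

Nakayama's lemma for compact modules gives a surjection $\Lambda_\infty^n\to W$. Its composite with $W\twoheadrightarrow\operatorname{Hom}(eV_k,\mathcal O)$ factors through $(\Lambda_\infty/P_k)^n=\mathcal O^n$. A surjection between free $\mathcal O$-modules of rank $n$ is bijective. So the kernel of $\Lambda_\infty^n\to W$ has all its coordinates in $\bigcap_kP_k$.

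This intersection is zero. Indeed, its elements are measures on $1+\pi A_{\mathfrak p}$ which kill $z^{k_0}K[z^{Q-1}]$ for some $k_0$. That space is dense in the continuous functions, because $z\mapsto z^{Q-1}$ is a homeomorphism of $1+\pi A_{\mathfrak p}$ and polynomials are dense on any compact subset of $K$ [Kap].

So $W$ is free, and $W/P_kW=\operatorname{Hom}(eV_k,\mathcal O)$. Dualizing gives a Hecke equivariant isomorphism $\mathcal M\otimes_{\Lambda,k}\mathcal O\cong eV_k$. Proposition 3.6 concludes the proof. ∎

## 4. Families in finite slope

Multiplication by a power of $E$ places all weights in a single Banach space, on which the Hecke operators vary continuously in norm. Fredholm theory over the field $K$ then suffices. Throughout this section, $0<v<1/2$.

### 4.1. Overconvergent forms

**Lemma 4.1.** *Let $(x,H)\in Y(v)$, and let $L$ be either a complement of $H$ or a finite submodule prime to $\mathfrak{np}$. Put $x'=(x/L,e_L(H))$ and $u=E(x')/E(x,H)$. Then $|u-1|<1$. The point $x'$ lies in $Y(v/Q)$ in the first case and in $Y(v)$ in the second.*

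*Proof.* Normalize $x$. We have $u=\prod(1-\lambda/\mu)^{-1}$, the product being over nonzero $\lambda\in H$ and $\mu\in L$. In the second case $|\lambda|<1\le|\mu|$ and $c_L=1$, which proves the assertion.

In the first case $|\lambda|<|\mu|$ by Lemma 2.4. Since $C=H\oplus(L\cap C)$, formula (2.2) gives $|c_L|^Q=|E|(x,H)$. Hence
$$|E|(x')=|E|(x,H)\,|c_L|^{1-Q}=|E|(x,H)^{1/Q}.\qquad∎$$

The coordinates in which the value of $E$ lies in $1+\mathfrak m$ form a torsor over $Y(v)$ under $\mathbb F_Q^\times(1+\mathfrak m)$. For $\chi\in\mathbb Z/(Q-1)$ and $s\in\mathbb Z_p$, a *form of weight $(\chi,s)$* is an analytic function on this torsor which is homogeneous for the character $\zeta c\mapsto\zeta^{-\chi}c^{-s}$.

This agrees with the definition in [NR]. Their Hodge–Tate–Taguchi torsor consists of the differentials near $c\,dz$, where $H$ has equation $z^Q+az=0$ and $c^{Q-1}=\pi/a$. Since $\pi/a$ is $E$ up to a principal unit, it is a subtorsor of ours and has the same homogeneous functions.

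Fix $\chi$ and an integer $k\equiv\chi$. Put $N=S_k(Y(v))$ and $t=(s-k)/(Q-1)\in\mathbb Z_p$. Every form of weight $(\chi,s)$ is uniquely $fE^t$ with $f\in N$. The module of families is therefore $\operatorname{Cont}(\mathbb Z_p,N)$, over the ring $R=\operatorname{Cont}(\mathbb Z_p,K)$. The weight space is $\underline{\mathbb Z_p}=\operatorname{Spa}(R,R^\circ)$, whose points are the evaluations at elements of $\mathbb Z_p$.

In weight $s$, the operator $\mathrm U$ becomes
$$\mathrm U_sf=\pi^{1-r}\operatorname{Tr}_{p_1}(u^t\,p_2^*f),$$
and similarly for $\mathrm T_g$. By Lemma 4.1 and the maximum principle, $\rho=\sup|u-1|<1$. So $|u^t-u^{t'}|\le\rho^{p^m}$ when $t\equiv t'\pmod{p^m}$. Thus all Hecke operators depend continuously on $s$ in operator norm. Moreover, $\mathrm U_s$ factors through restriction to $Y(v/Q)$, so it is compact by Lemma 2.3.

### 4.2. The spectral and Hecke varieties

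We use the following results of Serre [Se, §§5–7] on a compact operator $\mathrm U$ of a $K$-Banach space.

- The series $\det(1-\xi\mathrm U)$ is entire. It depends continuously on $\mathrm U$ for the Gauss norm of each disc.
- Suppose a monic polynomial $G$ of degree $n$ divides this series and is prime to the quotient. Put $G^*(\xi)=\xi^nG(1/\xi)$. Then $\ker G^*(\mathrm U)$ has dimension $n$, and it has a closed $\mathrm U$-stable complement on which $G^*(\mathrm U)$ is invertible.

By the first point, the series $\Delta_s(\xi)=\det(1-\xi\mathrm U_s)$ define an entire series $\Delta$ over $R$. Let $\mathcal Z$ be its zero locus in the affine line over $\underline{\mathbb Z_p}$.

**Theorem 4.2.**

1. *The space $\mathcal Z$ is a disjoint union of finite flat spaces over $\underline{\mathbb Z_p}$. In particular it is flat, locally quasi-finite and partially proper. Its points over $s$ are the inverses of the nonzero eigenvalues of $\mathrm U_\pi$ in weight $(\chi,s)$.*
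2. *There is an adic space $\mathcal C\to\mathcal Z$ whose points over $s$ are the systems of Hecke eigenvalues of finite slope in that weight.*

*Eigenvalues are taken up to conjugacy over $K$. Neither space depends on $v$.*

*Proof.* (1) For $j\in\mathbb Z$, the Weierstrass degree of $\Delta_s$ on the disc $|\xi|\le|\pi|^{-j}$ is locally constant in $s$. After rescaling $\xi$ and dividing by the last dominant coefficient, $\Delta$ is integral and is a monic polynomial modulo $\pi$. Weierstrass preparation writes $\Delta$ on this disc as a unit times a monic polynomial $\Delta_j\in R[\xi]$ of locally constant degree.

We have $\Delta_j=1$ for $j\ll0$. The polynomials $G_j=\Delta_j/\Delta_{j-1}$ are pairwise coprime at every $s$, so their resultants are units of $R$. Hence $\mathcal Z$ is the disjoint union of the spectra of the finite locally free algebras $R[\xi]/(G_j)$.

(2) The space $N_{j,s}=\ker G_{j,s}^*(\mathrm U_s)$ is the part of $N$ of slope in $(j-1,j]$. Its dimension is locally constant. Near a point $s_0$, write
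$$G_{j,s}^*(\mathrm U_s)=\begin{pmatrix}a_s&b_s\\c_s&d_s\end{pmatrix}$$
with respect to Serre's decomposition at $s_0$. The block $d_s$ stays invertible. So $N_{j,s}$ is contained in the graph of $-d_s^{-1}c_s$, and equals it by dimension. The continuous sections of $(N_{j,s})_s$ therefore form a finite locally free $R$-module $\mathcal N_j$ with fibres $N_{j,s}$.

Let $\mathbb T_j$ be the closed $R$-subalgebra of $\operatorname{End}(\mathcal N_j)$ generated by $\mathrm U$ and the $\mathrm T_g$. It contains $\mathrm U^{-1}$ by Cayley–Hamilton. Put
$$\mathcal C=\coprod_j\operatorname{Spa}(\mathbb T_j,\mathbb T_j^\circ),$$
and map it to $\mathcal Z$ by $\xi\mapsto\mathrm U^{-1}$.

The fibre $\mathbb T_j\otimes_{R,s}K$ surjects onto the Hecke algebra of $N_{j,s}$. By Cayley–Hamilton over $R$, every element of the kernel is nilpotent. The two algebras therefore have the same prime ideals. Their residue fields are finite over $K$ and carry a unique extension of its valuation. This identifies the points.

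We check the sheaf property. For $b\in\mathbb T_j$, the argument of (1) splits its characteristic polynomial into coprime factors with roots inside and outside the closed unit disc. This gives an idempotent cutting out $\{|b|\le1\}$, with $b$ invertible on the complementary factor. Given a rational subset $\{|f_i|\le|g|\ne0\}$, apply this first to $g/\pi^m$ for large $m$, and then to the $f_i/g$. Every rational localization is thus a direct factor, so the structure presheaf is a sheaf. The same argument applies to $R$ and to $R[\xi]/(G_j)$.

Finally, let $v/Q\le v'\le v$. Then $\mathrm U_s$ defines a map $S_k(Y(v'))\to S_k(Y(v))$ whose composites with restriction, in either order, are $\mathrm U_s$. So restriction is a Hecke equivariant isomorphism on each $N_{j,s}$, hence on each $\mathcal N_j$. ∎

## 5. Classicality in small slope

We show that the quotient of the overconvergent forms by the classical ones has no eigenvalue of small slope. By duality, this can be tested on the dense subspace to which Proposition 3.3 applies.

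**Theorem 5.1.** *Let $f$ be an overconvergent form of weight $k$ with $\mathrm U_\pi f=af$ and $\operatorname{val}(a)<k-r+1$. Then $f$ is the restriction of an element of $H^0(Y,\omega^k)$.*

*Proof.* Choose $0<v<1/2$ such that $f$ is defined on $X(v)\cong Y(v)$. Lemma 2.3 and the first assertion of Proposition 3.3 persist under finite extension of scalars, so we may assume that $a$ and $f$ are defined over $K$.

Let $\overline N$ be the quotient of $S_k(Y(v))$ by the finite dimensional image of $S_k(Y)$. The operator $\mathrm U$ is compact on $\overline N$. Suppose that $f$ has nonzero image there. By Serre's decomposition, there is then a nonzero continuous linear form $\ell$ on $\overline N$ with $\ell\circ\mathrm U=a\ell$.

For $g\in S_k(Y(1))$, Proposition 3.3 gives
$$|\ell(g)|=|a|^{-n}\,|\ell(\mathrm U^ng-s_n)|=O\big(|\pi|^{\,n(k-r+1-\operatorname{val}(a))}\big)\longrightarrow0.$$
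So $\ell$ vanishes on the image of $S_k(Y(1))$, which is dense by Lemma 2.3. This contradicts $\ell\ne0$. ∎

## Summary of notation

- **Algebra.** $Q=q^d$; $K=\mathcal O[1/\pi]$; $\mathfrak m$ is the open unit disc of $\mathbf C$; $C=\varphi[\mathfrak p]\cap\mathfrak m$.
- **Geometry.** $X$ and $Y$ are the compactified varieties without and with a line $H\subset\varphi[\mathfrak p]$; $h$ lifts the Hasse invariant; $E=\pi\prod_{H\setminus0}\lambda^{-1}$; $Y(v)=\{|E|\ge|\pi|^v\}$; $D$ is the ordinary étale locus.
- **Hida theory.** $\mathcal M_k\subset V_k$ are the integral classical and $\mathfrak p$-adic forms of weight $k$; $V$ is the ring of the Igusa tower; $\mathcal V=V\otimes K/\mathcal O$; $e$ is the ordinary projector.

## References

- [BCR] D. Barrera Salazar, H. del Castillo, G. Rosso, *Higher Hida theory for Drinfeld modular curves*, arXiv:2507.07423.
- [BGR] S. Bosch, U. Güntzer, R. Remmert, *Non-Archimedean Analysis*, Springer, 1984.
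- [BP] G. Boxer, V. Pilloni, *Higher Hida and Coleman theories on the modular curve*, arXiv:2002.06845.
- [BPS] S. Bijakowski, V. Pilloni, B. Stroh, *Classicité de formes modulaires surconvergentes*, Ann. of Math. 183 (2016).
- [Co] R. Coleman, *$p$-adic Banach spaces and families of modular forms*, Invent. Math. 127 (1997).
- [Dr] V. Drinfeld, *Elliptic modules*, Math. USSR Sb. 23 (1974).
- [Ha] S. Hattori, *$\wp$-adic continuous families of Drinfeld eigenforms of finite slope*, Adv. Math. 380 (2021).
- [Hi] H. Hida, *Control theorems of coherent sheaves on Shimura varieties of PEL type*, J. Inst. Math. Jussieu 1 (2002).
- [Ho] S. Howe, *Slope classicality via completed cohomology*, arXiv:2111.15576.
- [HY] U. Hartl, C.-F. Yu, *Arithmetic Satake compactifications and algebraic Drinfeld modular forms*, arXiv:2009.13934.
- [Kap] I. Kaplansky, *The Weierstrass theorem in fields with valuations*, Proc. Amer. Math. Soc. 1 (1950).
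- [Kas] P. Kassaei, *A gluing lemma and overconvergent modular forms*, Duke Math. J. 132 (2006).
- [Kat] N. Katz, *$p$-adic properties of modular schemes and modular forms*, in Lecture Notes in Math. 350, 1973.
- [Ku] E. Kunz, *Kähler Differentials*, Vieweg, 1986.
- [LT] J. Lubin, J. Tate, *Formal complex multiplication in local fields*, Ann. of Math. 81 (1965).
- [NR] M.-H. Nicole, G. Rosso, *Familles de formes modulaires de Drinfeld pour le groupe général linéaire*, arXiv:1805.08793.
- [Pi] R. Pink, *Compactification of Drinfeld modular varieties and Drinfeld modular forms of arbitrary rank*, Manuscripta Math. 140 (2013).
- [Se] J.-P. Serre, *Endomorphismes complètement continus des espaces de Banach $p$-adiques*, Publ. Math. IHÉS 12 (1962).
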